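\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dm}[1]{\widetilde{[d#1]}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the matrix model for a simple singularity of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexandrov and Milanov expressed the total descendant potential of the $D_N$ singularity as the asymptotic expansion of a Hermitian two-matrix integral. We derive their formula directly from the Hirota and string equations, by checking that its two sides solve the same three equations.
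\end{abstract}

\tableofcontents

\section{Introduction}

In his proof \cite{K} of Witten's conjecture \cite{W}, Kontsevich represented the generating function of intersection numbers on $\overline{\mathcal M}_{g,n}$ by a matrix integral. Alexandrov and Milanov \cite{AM} found such a representation for the total descendant potential of a simple singularity of type $D$.

Their proof is the only one known to us. It uses neutral fermions to reduce the problem to two-point functions. It then constructs a basis of a point of the 2-component BKP Grassmannian, expands the two-point functions in that basis, and resums the expansions into double integrals. For the second component this requires a symmetry of the tau-function, which comes from a separate uniqueness theorem, as well as a correction term and the evaluation of a singular integral.

We replace these steps with a residue computation and a first order differential equation for the two-point function. For the integrals, this equation is the identity $(x+y)\cdot\frac{x-y}{x+y}=x-y$. Apart from calculus, the only result quoted in the proof is the Harish-Chandra--Itzykson--Zuber formula.

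\subsection{The reduced 2-component BKP hierarchy}

Fix an even integer $h=2N-2\geq 2$, and put $h_1=h$, $h_2=2$, and $\ii=\sqrt{-1}$. Let $\bt=(t_{a,m})$ be formal variables, where $a\in\{1,2\}$ and $m$ is odd and positive. The vertex operators are
\[
\Gamma_a(z)=\exp\Big(\sum_m t_{a,m}z^m\Big)\exp\Big(-2\sum_m \frac{z^{-m}}{m}\,\p_{t_{a,m}}\Big).
\]
A {\em tau-function of the $(h,2)$-reduction} is a series $\tau\in\CC[\![\bt]\!]$ such that
\begin{equation}\label{hirota}
\sum_{c=1,2}(-1)^{c-1}\Res_{\zeta=0}\frac{d\zeta}{\zeta}\,\zeta^{mh_c}\,
\big(\Gamma_c(\zeta)\tau\big)(\bt)\,\big(\Gamma_c(-\zeta)\tau\big)(\bt')=0,
\qquad m=0,1,2,\dots
\end{equation}
Tau-functions are always normalized by $\tau(0)=1$. Put $J^a_m=2\p_{t_{a,m}}$ and $J^a_{-m}=mt_{a,m}$ for odd $m>0$. The {\em string equation} is
\begin{equation}\label{string}
L\tau=0,\qquad
L=-\ii\,\p_{t_{1,1}}+\sum_{a=1,2}\frac{1}{4h_a}\sum_{m\in 2\mathbb{Z}+1}:\!J^a_mJ^a_{-m-h_a}\!:\,,
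\end{equation}
where the normal ordering moves derivatives to the right. This is the operator $L_{-1}$ of \cite{CM} and of \cite[Section 2.3]{AM}. (The factors $1/(4h_a)$ are omitted in the introduction of \cite{AM}.)

Vakulenko \cite{V} showed that \eqref{hirota}--\eqref{string} have a solution. Cheng and Milanov \cite{CM} showed that the total descendant potential of the $D_N$ singularity is one. Our argument applies to an arbitrary solution.

\subsection{Matrix model}\label{sec:mm}

Consider the rays $\ell_1=e^{\frac{\pi\ii}{2(h+1)}}\RR_{>0}$ and $\ell_2=\RR_{>0}$. Let $Z_a$ be a diagonal matrix of size $N_a\geq0$ with diagonal entries in $\ell_a$. We write $\tau(Z_1,Z_2)$ for the result of the Miwa substitution $t_{a,m}=-\frac2m\Tr Z_a^{-m}$. For $x=(x_1,\dots,x_n)$, or the corresponding diagonal matrix, put
\[
\Delta(x)=\prod_{j<k}(x_k-x_j),\qquad \Delta^*(x)=\prod_{j<k}\frac{x_j-x_k}{x_j+x_k}.
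\]
On matrices $X=U\diag(x)U^\dagger$ we use the measures $[dX]=\Delta(x)^2[dU]\prod_j dx_j$ and
\begin{equation}\label{measure}
\dm{X}=\frac{[dX]}{\sqrt{\det(X\otimes 1+1\otimes X)}}
=[dU]\prod_{j<k}\frac{(x_j-x_k)^2}{x_j+x_k}\prod_j\frac{dx_j}{\sqrt{2x_j}}.
\end{equation}
Here $[dU]$ is the Haar probability measure on the unitary group, the eigenvalues are not ordered, and $\sqrt{2x_j}$ is the principal branch. The potential and the interaction are
\[
W(X,Z)=\frac{\ii^h}{h+1}X^{h+1}-XZ,\qquad
S(X,Y)=\det\left(\frac{X\otimes 1-1\otimes Y}{X\otimes 1+1\otimes Y}\right).
\]
Put $\sigma=e^{\frac{(h+2)\pi\ii}{2(h+1)}}$, so that $\ii\ell_1=\sigma\RR_{>0}$, and define
\begin{equation}\label{M}
M(Z_1,Z_2)=e^{\frac{\ii h}{h+1}\Tr Z_1^{h+1}}
\int\dm{X}\,e^{\Tr W(X,Z_1^h)}\int\dm{Y}\,e^{\Tr W(Y,Z_2^2)}\,S(X,Y).
\end{equation}
The $N_1$ eigenvalues of $X$ run over $\gamma_1=\sigma\RR_{>0}$, and the $N_2$ eigenvalues of $Y$ run over $\gamma_2=(0,1)$. Both contours are oriented away from $0$.

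For a function $f$ on a product of rays, $f\sim\sum_{k\geq k_0}f_k$ means that $f_k$ is homogeneous of degree $-k$ and that, for every $K$,
\[
f(sz)=\sum_{k<K}s^{-k}f_k(z)+O(s^{-K}),\qquad s\to+\infty,
\]
locally uniformly in $z$.

\begin{theorem}\label{t1}
Let $\tau$ be a tau-function of the $(h,2)$-reduction that satisfies the string equation. Then for all $N_1,N_2\geq 0$
\[
\frac{M(Z_1,Z_2)}{\mathcal N}\sim\tau(Z_1,Z_2),\qquad
\mathcal N=C\prod_{a=1,2}\frac{\Delta^*(Z_a)}{\Delta(Z_a^{h_a})\,(\det Z_a)^{h_a/2}},
\]
where
\[
C=\ii^{N_1}(-1)^{N_2(N_2-1)/2}\prod_{a=1,2}\bigg[\Big(\frac{\pi}{h_a}\Big)^{N_a/2}\prod_{k=1}^{N_a}k!\bigg].
\]
\end{theorem}

\begin{remark}
In \cite{AM} the integral is written over all Hermitian $\sigma^{-1}X$ and all $Y>0$, and it stands for its formal steepest descent series at $X=\ii Z_1$, $Y=0$. We have shrunk the domain to a neighbourhood of this point on which the integral converges. By Lemma \ref{le:laplace}, the asymptotic expansion of \eqref{M} is that same series. Thus Theorem \ref{t1} contains \cite[Theorem 1.2]{AM}, where $N_1+N_2$ is assumed even. Changing the orientation of $\gamma_1$ or the branch of the square root affects only the sign of $C$.
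\end{remark}

The first $k$ power sums of $k$ or more variables are algebraically independent. Hence the series $\tau(Z_1,Z_2)$, for all $N_1$ and $N_2$, determine $\tau$. This gives the uniqueness statement of \cite[Theorem 1.1]{AM} as a consequence.

\begin{corollary}
The equations \eqref{hirota}--\eqref{string} have at most one solution with $\tau(0)=1$.
\end{corollary}

\subsection{Organization of the paper}

In Section \ref{sec:corr} we multiply $\tau(Z_1,Z_2)$ by a rational factor to get skew-symmetric correlators, and we derive three equations for them. Equation \eqref{fay} reduces all correlators to the one- and two-point functions, \eqref{two} is an equation for the two-point function, and \eqref{one} is an equation for the one-point function. In Section \ref{sec:mi} we check the same equations for the integral and show that they have only one solution.

Most of the ingredients have earlier sources. The operator $P$ below is, up to sign, the Kac--Schwarz operator \cite{KS} found in \cite{CM}. The quantum spectral curve \eqref{one}, the measures $d\mu_p$, and the passage to eigenvalues are from \cite{AM}; we reprove what we need. Equation \eqref{fay} is a form of Wick's theorem for neutral fermions \cite{DJKM}, and we obtain it by the usual residue method for Fay identities. Equation \eqref{two} combines the string equation with the differential Fay identities, which Takasaki \cite{T} derived by that method. It is a two-component version of an equation of Guo, Ji and Yang \cite[Theorem 1.3]{GJY}, whose prototype is the equation for the Airy kernel in \cite{TW}.

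What we add is the use of \eqref{two} to identify the integrals. In the second component $P$ lowers the degree, unlike the lifting operators of \cite{GJY}. There the uniqueness comes from regularity on the diagonal (Lemma \ref{le:inj}).

\section{Correlators of the tau-function}\label{sec:corr}

Throughout this section $\tau$ is a solution of \eqref{hirota}--\eqref{string} with $\tau(0)=1$. Our goal is to derive the three equations mentioned above.

\subsection{Fay identity}

A {\em point} is a pair $p=(a,z)$ consisting of a type $a\in\{1,2\}$ and a variable $z$. We also use $q=(b,w)$, $r=(c,\zeta)$, and $p_j=(a_j,z_j)$, and we put $\bar p=(a,-z)$. Let $[p]$ be the value of $\bt$ with $t_{a,m}=-2z^{-m}/m$ and $t_{3-a,m}=0$, so that $[\bar p]=-[p]$. The operator $\Gamma(p):=\Gamma_a(z)$ acts by
\[
(\Gamma(p)g)(\bt)=e^{\xi(\bt,p)}g(\bt+[p]),\qquad \xi(\bt,p)=\sum_m t_{a,m}z^m.
\]
Put
\[
\kappa(p,q)=(-1)^{a-1}\Big(\frac{z-w}{z+w}\Big)^{\delta_{a,b}}.
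\]
Then
\begin{equation}\label{kappa}
\kappa(q,p)=-\kappa(p,q),\qquad \kappa(p,\bar q)=\kappa(p,q)^{-1},\qquad
e^{\xi([p],q)}=(-1)^{a-1}\kappa(p,q),
\end{equation}
where in the last formula $\kappa$ is expanded in powers of $w/z$. Define the {\em correlators}
\[
F(p_1,\dots,p_n)=\tau\big([p_1]+\dots+[p_n]\big)\prod_{j<k}\kappa(p_j,p_k).
\]
Each is a formal sum of homogeneous rational functions of degrees $0,-1,-2,\dots$, with poles only at $z_j=0$ and, when $a_j=a_k$, at $z_j+z_k=0$. Identities between such sums are read degree by degree.

By \eqref{kappa}, $(\Gamma(\bar r)\tau)([q])=(-1)^{b-1}\tau([q]-[r])/\kappa(q,r)$. So the substitution $\bt'=[q]$ in \eqref{hirota} leads to the functional
\[
\langle f\rangle_q=\frac12\sum_{c=1,2}(-1)^{c-1}\Res_{\zeta=0}\frac{d\zeta}{\zeta}\,
f(r)\,\frac{\tau([q]-[r])}{\kappa(q,r)}.
\]
We evaluate it in each degree by the residue theorem. If a rational function $\rho(\zeta)$ is finite at $\infty$ and its non-zero poles $\zeta_0$ are simple, then
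\begin{equation}\label{res}
\Res_{\zeta=0}\frac{d\zeta}{\zeta}\,\rho(\zeta)
=\rho(\infty)+\sum_{\zeta_0}\big((1-\zeta/\zeta_0)\rho(\zeta)\big)\big|_{\zeta=\zeta_0}.
\end{equation}
For $c=b$ we have $(-1)^{c-1}/\kappa(q,r)=\frac{2}{1-\zeta/w}-1$. Since $\tau(0)=1$, the pole at $r=q$ contributes exactly $f(q)$ to $\langle f\rangle_q$.

\begin{proposition}\label{prop:fay}
For every $n\geq 0$,
\begin{equation}\label{fay}
\begin{split}
F(p_1,\dots,p_n,q)={}&\frac{1+(-1)^n}{2}\,F(q)\,F(p_1,\dots,p_n)\\
&+\sum_{j=1}^n(-1)^{n-j}F(p_j,q)\,F(p_1,\dots,\widehat{p_j},\dots,p_n),
\end{split}
\end{equation}
where the hat marks an omitted argument.
\end{proposition}

\begin{proof}
Let $f(r)=F(p_1,\dots,p_n,r)$. By \eqref{kappa}, it equals $(\Gamma(r)\tau)([p_1]+\dots+[p_n])$ times a factor independent of $r$. Hence \eqref{hirota} with $m=0$ gives $\langle f\rangle_q=0$. There are three kinds of contributions in \eqref{res}.

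The pole at $r=q$ contributes $F(p_1,\dots,p_n,q)$.

The pole at $r=\bar p_j$ comes from $(-1)^{c-1}\kappa(p_j,r)=\frac{2}{1+\zeta/z_j}-1$, where $c=a_j$. At this point \eqref{kappa} gives
\[
\frac{f(r)}{\kappa(p_j,r)}=(-1)^{n-j}F(p_1,\dots,\widehat{p_j},\dots,p_n),\qquad
\frac{\tau([q]-[r])}{\kappa(q,r)}=-F(p_j,q).
\]
The contribution is the product of these two expressions.

At $\zeta=\infty$ we have $\kappa(p,r)=(-1)^c$ for $p$ of either type. The two values at infinity therefore contribute $F(q)F(p_1,\dots,p_n)$ times
\[
\frac12\sum_{c=1,2}(-1)^{c-1}(-1)^{c(n+1)}=-\frac{1+(-1)^n}{2}.
\]
The contributions add up to zero, which is \eqref{fay}.
\end{proof}

This proof used only $\tau(0)=1$ and the case $m=0$ of \eqref{hirota}. Both hold for the constant series $1$. Applying \eqref{fay} to that series, with all points of type $1$, we get Schur's Pfaffian identity in recursive form:
\begin{equation}\label{schur}
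\begin{split}
\Delta^*(x_1,\dots,x_n,y)={}&\frac{1+(-1)^n}{2}\,\Delta^*(x_1,\dots,x_n)\\
&+\sum_{j=1}^n(-1)^{n-j}\,\frac{x_j-y}{x_j+y}\,\Delta^*(x_1,\dots,\widehat{x_j},\dots,x_n).
\end{split}
\end{equation}

\subsection{String equation and the two-point function}

To a point $p=(a,z)$ we attach the operator
\[
P_p=\delta_{a,1}\,\ii z-z^{-h_a}\Big(\frac{z}{h_a}\frac{\p}{\p z}-\frac12\Big).
\]

\begin{lemma}\label{le:comm}
We have $[L,\Gamma(p)]=-P_p\Gamma(p)$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(p)$ and $J_m=J^a_m$. The operators $J^{3-a}_m$ commute with $\Gamma$, while $[J_m,\Gamma]=2z^m\Gamma$ for all odd $m$. So for odd $k,l>0$
\begin{align*}
[J_{-k}J_l,\Gamma]&=2z^lJ_{-k}\Gamma+2z^{-k}\Gamma J_l,\\
[J_{-k}J_{-l},\Gamma]&=2z^{-l}J_{-k}\Gamma+2z^{-k}J_{-l}\Gamma-4z^{-k-l}\Gamma.
\end{align*}
The sum over $m$ in \eqref{string} has $h_a/2$ terms of the second kind. Its commutator with $\Gamma$ is therefore
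\[
4z^{-h_a}\Big(\sum_{m>0}\big(z^mJ_{-m}\Gamma+z^{-m}\Gamma J_m\big)-\frac{h_a}{2}\,\Gamma\Big)
=4z^{-h_a}\Big(z\p_z-\frac{h_a}{2}\Big)\Gamma .
\]
Divide by $4h_a$ and add $[-\ii\p_{t_{1,1}},\Gamma]=-\delta_{a,1}\ii z\Gamma$.
\end{proof}

\begin{proposition}\label{prop:two}
For points $p$ and $q$ of any types,
\begin{equation}\label{two}
(P_p+P_q)\,F(p,q)=(P_p-P_q)\,F(p)F(q).
\end{equation}
\end{proposition}

\begin{proof}
For $n\geq 0$ let $G=\Gamma(p_1)\cdots\Gamma(p_n)\tau$. Lemma \ref{le:comm} and the string equation give $LG=-\sum_jP_{p_j}G$. Every term of $L$ except $-\ii\p_{t_{1,1}}$ begins with a factor $t_{a,m}$. Setting $\bt=0$, we get
\[
(\p_{t_{1,1}}G)(0)=-\ii\sum_jP_{p_j}G(0).
\]
Take $r=(1,\zeta)$ and expand all rational functions in the region $|\zeta|>|z_1|>\dots>|z_n|$. By \eqref{kappa}, $G(0)=\pm F(p_1,\dots,p_n)$ and $G([r])=\pm F(r,p_1,\dots,p_n)$, with the same sign. Since $G([r])=G(0)-2\zeta^{-1}(\p_{t_{1,1}}G)(0)+O(\zeta^{-2})$, it follows that
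\[
F(r,p_1,\dots,p_n)=\Big(1+\frac{2\ii}{\zeta}\sum_jP_{p_j}\Big)F(p_1,\dots,p_n)+O(\zeta^{-2}).
\]
In particular, $F(r)=1+O(\zeta^{-2})$. For three points, \eqref{fay} reads
\[
F(r,p,q)=F(r,p)F(q)-F(r,q)F(p)+F(r)F(p,q).
\]
Comparing the coefficients of $\zeta^{-1}$ gives \eqref{two}.
\end{proof}

\subsection{Quantum spectral curve}

Put $A_p=\frac12-z^{h_a}P_p+\ii^hP_p^{h+1}$. We claim that
\begin{equation}\label{lead}
A_pz^k=\nu_a\,k\,z^k+O(z^{k-1}),\qquad \nu_1=-1,\quad \nu_2=\tfrac12.
\end{equation}
Indeed, $P_pz^k=\delta_{a,1}\ii z^{k+1}-(\frac{k}{h_a}-\frac12)z^{k-h_a}$, and so
\[
\big(\tfrac12-z^{h_a}P_p\big)z^k=-\delta_{a,1}\,\ii z^{k+h+1}+\frac{k}{h_a}\,z^k.
\]
For $a=2$ the operator $P_p^{h+1}$ lowers the degree. For $a=1$, since $\ii^{2h}=1$,
\[
\ii^hP_p^{h+1}z^k=\ii z^{k+h+1}-\sum_{j=0}^h\Big(\frac{k+j}{h}-\frac12\Big)z^k+O(z^{k-1}),
\]
and the sum equals $k+k/h$. This proves \eqref{lead}.

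\begin{proposition}\label{prop:one}
For a point $p$ of either type,
\begin{equation}\label{one}
A_pF(p)=0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{le:comm} and the string equation, $(-L)^k\Gamma(r)\tau=P_r^k\Gamma(r)\tau$. Apply $(-L)^k$ to \eqref{hirota} in the variables $\bt$, and then set $\bt=0$ and $\bt'=[q]$. We get $\langle\zeta^{mh_c}P_r^kF(r)\rangle_q=0$ for all $k,m\geq0$. Hence $\langle f\rangle_q=0$ for $f(r)=A_rF(r)$. By \eqref{lead}, $f\in\zeta^{-1}\CC[\![\zeta^{-1}]\!]$ for both values of $c$. So only the pole at $r=q$ contributes in \eqref{res}, and $f(q)=\langle f\rangle_q=0$.
\end{proof}

\section{Matrix integral}\label{sec:mi}

We now show that the integral \eqref{M} has an asymptotic expansion, rewrite it in terms of eigenvalues, and compare the result with the correlators.

\subsection{Steepest descent expansion}

The following lemma is an application of Laplace's method.

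\begin{lemma}\label{le:laplace}
The integral \eqref{M} converges absolutely, and its steepest descent series at $X=\ii Z_1$, $Y=0$ is its asymptotic expansion. The terms of the expansion are smooth on all of $\ell_1^{N_1}\times\ell_2^{N_2}$, and it may be differentiated termwise.
\end{lemma}

\begin{proof}
Write $\ii Z_1=\sigma R$, where $R$ is diagonal and positive. In $M(sZ_1,sZ_2)$ substitute $X=s\sigma H$ and $Y=V/s^2$. The result is a constant times
\[
s^{N_1^2/2-N_2^2}\int_{H>0}\dm{H}\int_{0<V<s^2}\dm{V}\;
e^{-s^{h+1}\varphi(H)-\Tr VZ_2^2}\,g,
\]
where
\[
\varphi(H)=\Tr\Big(\frac{H^{h+1}+hR^{h+1}}{h+1}-HR^h\Big),\qquad
g=e^{\frac{\ii^h}{h+1}\Tr (V/s^2)^{h+1}}\,S(\sigma H,V/s^3).
\]
Since $\sigma\neq-1$, the function $\frac{x-y}{x+y}$ is bounded for $x,y\in\sigma\RR_{>0}\cup\RR_{>0}$. So $g$ is bounded, uniformly in $s$. By \eqref{measure}, both measures give a ball a finite mass, which grows like a power of its radius.

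The real function $\varphi$ and its differential vanish at $R$. Its second derivative in a direction $B\neq0$ is $\sum_{l=0}^{h-1}\Tr(BH^lBH^{h-1-l})$, which is positive for every $H>0$. By convexity, $\varphi(H)\geq\epsilon\min(\|H-R\|,\|H-R\|^2)$ for some $\epsilon>0$. Hence the integral converges. Moreover, if $H=R+s^{-(h+1)/2}B$, then the region where $\|B\|$ or $\|V\|$ exceeds $s^{1/3}$ contributes $O(s^{-K})$ for every $K$.

On the remaining region, keep the weight
\[
e^{-\frac12\varphi''(R)(B,B)-\Tr VZ_2^2}\,[dB]\,\dm{V}
\]
and expand all other factors by Taylor's formula. They are analytic there, because $H$ is close to $R$ and $V/s^2$ is close to $0$. We obtain $s^{-hN_1^2/2-N_2^2}$ times a series in $s^{-1/2}$ whose coefficients are polynomials in $B$ and $V$. Each remainder is bounded by the first omitted power of $s$ times a polynomial in $\|B\|$ and $\|V\|$. We may thus integrate termwise, and extend each integral to all Hermitian $B$ and all $V>0$. This is by definition the steepest descent series. Half-integer powers of $s$ multiply odd polynomials in $B$, so they drop out.

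The estimates are locally uniform in $(Z_1,Z_2)$, and the coefficients are continuous, whether or not the entries of $Z_a$ are distinct. A derivative with respect to these entries only inserts a polynomial into \eqref{M}. So every derivative of $M$ has a locally uniform expansion with continuous coefficients too. Integrating these expansions proves the last assertion.
\end{proof}

\subsection{Eigenvalue integrals}

For a point $p=(a,z)$ with $z\in\ell_a$, define a measure on $\gamma_a$ by
\[
d\mu_p(x)=\ii^{a-2}\sqrt{\frac{h_a}{\pi}}\;z^{h_a/2}
\exp\Big(W(x,z^{h_a})+\delta_{a,1}\frac{\ii h}{h+1}z^{h+1}\Big)\frac{dx}{\sqrt{2x}},
\]
and put
\[
I(p_1,\dots,p_n)=\int\Delta^*(x_1,\dots,x_n)\,d\mu_{p_1}(x_1)\cdots d\mu_{p_n}(x_n).
\]
Differentiating the density with respect to $z$ gives
\begin{equation}\label{eigen}
P_p\,d\mu_p(x)=x\,d\mu_p(x).
\end{equation}
The substitutions $x=\ii zu$ for $a=1$ and $x=u/z^2$ for $a=2$ turn $d\mu_p$ into
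\[
\sqrt{\frac{h|z|^{h+1}}{2\pi}}\;e^{-|z|^{h+1}\left(\frac{u^{h+1}+h}{h+1}-u\right)}\frac{du}{\sqrt u}
\qquad\text{and}\qquad
e^{-u+\frac{\ii^h}{h+1}(u/z^2)^{h+1}}\frac{du}{\sqrt{\pi u}},
\]
respectively. Note that $\frac{u^{h+1}+h}{h+1}-u=\frac h2(u-1)^2+\cdots$ near its minimum $u=1$. So $d\mu_p$ is positive and its mass $I(p)$ tends to $1$ as $z\to\infty$. Since $\Delta^*$ is bounded on the contours, $I(p,q)$ stays bounded as $z,w\to\infty$.

\begin{lemma}\label{le:hciz}
Let $p_1,\dots,p_n$ be the diagonal entries of $Z_1$, taken with type $1$, followed by those of $Z_2$, taken with type $2$. Then
\[
I(p_1,\dots,p_n)=\frac{M(Z_1,Z_2)}{\mathcal N}\prod_{j<k}\kappa(p_j,p_k).
\]
\end{lemma}

\begin{proof}
The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} states that
\[
\int_{U(d)}[dU]\,e^{-\Tr UxU^\dagger\lambda}
=(-1)^{d(d-1)/2}\prod_{k=1}^{d-1}k!\;\frac{\det(e^{-x_j\lambda_l})}{\Delta(x)\Delta(\lambda)}
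\]
for complex diagonal matrices $x$ and $\lambda$ of size $d$. Multiplying by the product over $j<k$ in \eqref{measure} turns $(-1)^{d(d-1)/2}/\Delta(x)$ into $\Delta^*(x)$. As $\Delta^*$ is skew-symmetric, the $d!$ terms of the determinant contribute equally. Thus, for a symmetric function $g$ of the eigenvalues,
\[
\int\dm{X}\,e^{-\Tr X\lambda}\,g
=\frac{\prod_{k=1}^dk!}{\Delta(\lambda)}\int\Delta^*(x)\,g(x)\prod_j e^{-x_j\lambda_j}\frac{dx_j}{\sqrt{2x_j}}.
\]
Apply this to $X$ and to $Y$ in \eqref{M}, and use $\Delta^*(x)\Delta^*(y)S(X,Y)=\Delta^*(x,y)$. We get
\[
M(Z_1,Z_2)=\ii^{N_1}\,I(p_1,\dots,p_n)\prod_{a=1,2}
\frac{(\pi/h_a)^{N_a/2}\prod_{k=1}^{N_a}k!}{\Delta(Z_a^{h_a})\,(\det Z_a)^{h_a/2}}.
\]
Finally, $\prod_{j<k}\kappa(p_j,p_k)=(-1)^{N_2(N_2-1)/2}\Delta^*(Z_1)\Delta^*(Z_2)$.
\end{proof}

The function $\mathcal N$ is homogeneous. After the factors $z_j-z_k$ are cancelled, it is smooth and nowhere zero on $\ell_1^{N_1}\times\ell_2^{N_2}$. Also, $I$ is skew-symmetric in the points. So by Lemmas \ref{le:laplace} and \ref{le:hciz}, every $I(p_1,\dots,p_n)$ has an asymptotic expansion with smooth terms, which may be differentiated termwise. We denote it by $E(p_1,\dots,p_n)$. By the remarks before Lemma \ref{le:hciz}, $E(p)\in1+z^{-1}\CC[\![z^{-1}]\!]$, and $E(p,q)$ has no terms of positive degree.

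\begin{proposition}\label{prop:int}
The equations \eqref{fay}, \eqref{two}, and \eqref{one} hold with $E$ in place of $F$.
\end{proposition}

\begin{proof}
Integrating \eqref{schur} gives \eqref{fay} for $I$. By \eqref{eigen},
\[
(P_p+P_q)I(p,q)=\iint(x+y)\,\frac{x-y}{x+y}\,d\mu_p(x)\,d\mu_q(y)=(P_p-P_q)I(p)I(q),
\]
which is \eqref{two} for $I$. Again by \eqref{eigen}, $A_pI(p)=\int(\frac12-z^{h_a}x+\ii^hx^{h+1})\,d\mu_p(x)$. The integrand is exact:
\[
\Big(\frac12-z^{h_a}x+\ii^hx^{h+1}\Big)e^{W(x,z^{h_a})}\frac{dx}{\sqrt x}
=d\Big(\sqrt x\,e^{W(x,z^{h_a})}\Big).
\]
For $a=1$ the boundary terms vanish. For $a=2$ the endpoint $x=1$ contributes a constant multiple of $ze^{-z^2}$ to $A_pI(p)$, and its asymptotic expansion is zero.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

It remains to see that the three equations determine their solution.

\begin{lemma}\label{le:inj}
Let $f=\sum_{k\geq0}f_k$, where $f_k(z,w)$ is smooth on $\ell_a\times\ell_b$ and homogeneous of degree $-k$. If $(P_p+P_q)f=0$, then $f=0$.
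\end{lemma}

\begin{proof}
Suppose that $(a,b)\neq(2,2)$. The part of $P_p+P_q$ of highest degree is multiplication by $\ii(\delta_{a,1}z+\delta_{b,1}w)$, which has no zeros on $\ell_a\times\ell_b$. So $f$ cannot have a first non-zero term.

Suppose that $a=b=2$, and put $u=z^2$ and $v=w^2$. Then
\[
P_p+P_q=-zw\circ(\p_u+\p_v)\circ(zw)^{-1}.
\]
This operator is homogeneous, so it kills each $f_k$. Hence $g(u,v)=f_k/(zw)$ is constant in the direction $(1,1)$. It is also homogeneous of degree $-1-k/2$ in $(u,v)$. For every $s>0$ we get
\[
g(u,v)=g(u+s,v+s)=s^{-1-k/2}\,g\big(1+u/s,\,1+v/s\big).
\]
Since $g$ is continuous at $(1,1)$, the right side tends to $0$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Propositions \ref{prop:fay}, \ref{prop:two}, \ref{prop:one}, and \ref{prop:int}, both $F$ and $E$ satisfy \eqref{fay}, \eqref{two}, and \eqref{one}.

The difference $F(p)-E(p)$ lies in $z^{-1}\CC[\![z^{-1}]\!]$ and is killed by $A_p$. By \eqref{lead}, it has no first non-zero term, so $F(p)=E(p)$.

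By \eqref{two}, the difference $F(p,q)-E(p,q)$ is then killed by $P_p+P_q$. Its terms have degree at most $0$ and are smooth on $\ell_a\times\ell_b$. Lemma \ref{le:inj} gives $F(p,q)=E(p,q)$.

Now \eqref{fay} and induction give $F(p_1,\dots,p_n)=E(p_1,\dots,p_n)$ for all $n$. Divide by $\prod_{j<k}\kappa(p_j,p_k)$ and use Lemma \ref{le:hciz}. We find that the expansion of $M/\mathcal N$ equals $\tau(Z_1,Z_2)$ wherever each $Z_a$ has distinct diagonal entries. The terms of both series are continuous, so they agree everywhere.
\end{proof}

\section{Examples and further comments}

\noindent
1) The first mixed term gives a check on the signs. The coefficient of $t_{2,1}^2$ in \eqref{string} shows that $\tau$ contains $-\frac{\ii}{8}t_{1,1}t_{2,1}^2$. So for $p=(1,z)$ and $q=(2,w)$ the series $F(p,q)$ contains $\ii z^{-1}w^{-2}$. In the integral we have $\frac{x-y}{x+y}=1-2y/x+\cdots$. To leading order, $\int x^{-1}d\mu_p=(\ii z)^{-1}$ over a neighbourhood of the critical point, and $\int y\,d\mu_q=(2w^2)^{-1}$. This gives the same term.

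\medskip\noindent
2) For two points of type $2$, the degree zero part of $E(p,q)=F(p,q)$ reads
\[
\frac{zw}{\pi}\iint_{\RR_{>0}^2}\frac{x-y}{x+y}\,e^{-z^2x-w^2y}\,\frac{dx\,dy}{\sqrt{xy}}=\frac{w-z}{w+z}.
\]
This is the singular integral evaluated in \cite[Lemma 5.6]{AM}. Here its value is a consequence of the proof.

\medskip\noindent
3) Smoothness on the diagonal cannot be dropped from Lemma \ref{le:inj}. For $a=b=2$ the operator $P_p+P_q$ kills $zw/(z^2-w^2)$. The expansion of this function in powers of $z/w$ is exactly the correction term in \cite[Proposition 5.4]{AM}. We do not meet that term because the comparison is made between functions on $\ell_2\times\ell_2$, where its pole at $z=w$ rules it out.

\end{document}
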